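\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cover}{\mathbf{COVER}}
\newcommand{\factor}{\mathbf{FACTOR}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sU}{\mathscr U}
\newcommand{\sD}{\mathscr D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Factors in quasi-random hypergraphs]{Factors in quasi-random hypergraphs:\\ characterizations and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

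\begin{abstract}
Reiher, R\"odl and Schacht attached a notion of quasi-randomness for $k$-graphs to every family $\sS$ of subsets of $[k]$. Extending a problem of Lenz and Mubayi, Ding, Han, Sun, Wang and Zhou asked for the $k$-graphs $F$ such that every large $\sS$-quasi-random $k$-graph with positive density and minimum $s$-degree $\Omega(n^{k-s})$ has an $F$-factor. The question is non-trivial when $\sS$ covers $[k]$.

We show that the answer depends on how $s$ compares with the largest size $j$ of a member of $\sS$. For $s\le j$, and in all cases when $k=3$, we give an explicit characterization. For $s\ge j+4$, and for $s=k-1\ge j+2$, we prove that the problem is algorithmically undecidable. This includes linear quasi-randomness with a minimum codegree condition for every $k\ge4$. On the way we characterize, for every $\sS$ and $s$, the $k$-graphs with vanishing Tur\'an density and the $k$-graphs whose copies are forced to cover every vertex.
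\end{abstract}
\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite set $V(H)$ of vertices and a family $E(H)$ of $k$-element sets of vertices, called edges. We write $v(H)=|V(H)|$ and $[k]=\{1,\dots,k\}$. For $1\le s\le k-1$, the \emph{minimum $s$-degree} $\delta_s(H)$ is the least number of edges containing a set of $s$ vertices. Throughout, $k\ge2$, $F$ is a $k$-graph with at least one edge, and $f=v(F)$.

There are three increasingly demanding ways to look for $F$ in a large $k$-graph $H$. One may ask for a single copy of $F$, for a copy through every vertex (an \emph{$F$-cover}), or for copies whose vertex sets partition $V(H)$ (an \emph{$F$-factor}). Quasi-random graphs with positive density and linear minimum degree have all three, provided that $f$ divides the order \cite{CGW,KSS}. For $k\ge3$ each of them can fail, and the outcome depends on the notion of quasi-randomness.

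\subsection{Quasi-random hypergraphs}
The following definition of Reiher, R\"odl and Schacht \cite{RRSM} contains all the usual notions. Let $\cP(X)$ denote the power set of $X$, and for $x\in V^k$ and $S\subseteq[k]$ let $x_S=(x_i)_{i\in S}$.

\begin{defi}\label{def:dense}
Let $\sS\subseteq\cP([k])$. A $k$-graph $H$ on an $n$-set $V$ is \emph{$(p,\mu,\sS)$-dense} if, for all choices of sets $G_S\subseteq V^S$, the set
\[
\mathcal K=\{x\in V^k: x_S\in G_S\text{ for all }S\in\sS\}
\]
contains at least $p|\mathcal K|-\mu n^k$ tuples whose entries form an edge.
\end{defi}

Adding subsets of members of $\sS$ does not change this notion, so we assume that $\sS$ contains $\emptyset$ and is closed under taking subsets. The \emph{rank} of $\sS$ is the largest size of a member, and $\sS$ is \emph{covering} if it contains all singletons. Two basic examples are
\[
\sU_j=\{S\subseteq[k]:|S|\le j\}\qquad\text{and}\qquad \sD_s=\cP([s]).
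\]
The family $\sU_1$ gives linear quasi-randomness, which goes back to Erd\H os and S\'os \cite{ErS}. The family $\sD_s$ gives a degree condition on almost all $s$-sets.

Let $\pi_\sS(F)$ be the supremum of those $p$ for which there are arbitrarily large $F$-free $(p,\mu,\sS)$-dense $k$-graphs for every $\mu>0$; see the survey \cite{Rei}. The first question about this Tur\'an density is when it vanishes. Erd\H os \cite{Erd} answered it for $\sU_0$, and Reiher, R\"odl and Schacht \cite{RRSV} for $\sU_{k-2}$. The intermediate families $\sU_j$ were treated recently by Lin, Ma and Zhou \cite{LMZ} and by Li and Liu \cite{LL}. For the codegree Tur\'an density of $3$-graphs, which corresponds to $\sD_2$, Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY} introduced layered $3$-graphs and conjectured a characterization. Its missing half is proved in \cite{KPSS,YFC}, and degree conditions in higher uniformities are treated in \cite{DHJLL,LZ}; see also \cite{Yang}. We know of no earlier characterization for general $\sS$.

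\subsection{$F$-factors in quasi-random $k$-graphs}
Write $F\in\factor_k^{\sS,s}$ if for all $p,\alpha>0$ there are $\mu>0$ and $n_0$ such that every $(p,\mu,\sS)$-dense $k$-graph $H$ of order $n\ge n_0$ with $f\mid n$ and $\delta_s(H)\ge\alpha n^{k-s}$ has an $F$-factor. Define $\cover_k^{\sS,s}$ in the same way, with $F$-covers and without the condition $f\mid n$.

Lenz and Mubayi \cite{LM1,LM2} found sufficient conditions for factors in quasi-random $k$-graphs and asked for a description of $\factor_k^{\sU_1,1}$. Ding, Han, Sun, Wang and Zhou \cite{DHSWZ} proved that this family equals $\cover_k^{\sU_1,1}$, and determined its $k$-partite members and, for $k=3$, all its members. They showed that factors and covers can differ when $s>1$, and posed the general question.

\begin{prob}[{\cite[Problem 6.3]{DHSWZ}}]\label{prob}
For which $F$, $\sS$ and $s$ do we have $F\in\factor_k^{\sS,s}$?
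\end{prob}

In \cite{DHSWZ2} the same authors studied the codegree case $\factor_k^{\sU_1,k-1}$ through a cover condition and a lattice condition, and settled it for $3$-partite $3$-graphs and for complete $k$-partite $k$-graphs.

If $\sS$ is not covering, then $\factor_k^{\sS,s}$ is empty. Indeed, the $k$-sets meeting a fixed set of $\lfloor n/(2f)\rfloor$ vertices satisfy both assumptions and contain no $F$-factor. Hence only covering families matter in Problem~\ref{prob}.

\subsection{Our results}
All our characterizations use one notion. A \emph{face} of a $k$-graph is a single vertex or a non-empty subset of an edge. A family of subsets of a $k$-set $e$ has \emph{shape} $\sS$ if it is the image of $\sS$ under a bijection $[k]\to e$.

\begin{defi}\label{def:strat}
A \emph{stratification} of a $k$-graph consists of a linear order of its vertices, a \emph{label} $\chi(A)\in\{1,2,\dots\}$ for every face $A$, and a \emph{base} $\cB_e\subseteq\cP(e)$ for every edge $e$, subject to two conditions. Call a non-empty set $A\subseteq e$ \emph{new in $e$} if $A\notin\cB_e$.
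\begin{enumerate}[label=(S\arabic*)]
\item In every edge, each new set has a larger label than each non-empty member of the base.
\item If $A$ is new in $e$, $A'$ is new in $e'$ and $\chi(A)=\chi(A')$, then the increasing bijection $e\to e'$ sends $A$ to $A'$, sends $\cB_e$ to $\cB_{e'}$, and preserves the labels of all faces.
\end{enumerate}
A \emph{class} is a maximal set of vertices with the same label. In an \emph{$\sS$-stratification} every base has shape $\sS$, and in an \emph{$(\sS,s)$-stratification} every base has shape $\sS$ or $\sD_s$. The latter is \emph{rooted} at $v^*$ if $\{v^*\}$ is a class and every edge through $v^*$ has a base of shape $\sD_s$ containing $\{v^*\}$.
\end{defi}

One may think of the labels as times. An edge is produced from its base, and the label of any new set records how it was produced. Only the relative order of the labels matters, so the existence of a stratification is a finite condition.

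\subsubsection{Copies and covers}

\begin{thm}\label{thm:turan}
For every $\sS$, we have $\pi_\sS(F)=0$ if and only if $F$ has an $\sS$-stratification.
\end{thm}

For example, $F$ has a $\sU_j$-stratification exactly when its vertices can be ordered so that each $(j+1)$-set occupies the same positions in all edges containing it. Necessity is (S2) with $A=A'$. For sufficiency, give label $1$ to the faces of size at most $j$ and label the other faces by their positions. For another example, let $\sS$ be generated by $\{1,2\}$ and $\{1,3\}$. The tetrahedron on $[4]$ has an $\sS$-stratification in which $12$ and $34$ are the new pairs and all vertices and other pairs have label $1$. Thus its density vanishes, as was shown in \cite{RRST}.

\begin{thm}\label{thm:cover}
For all $\sS$ and $s$, we have $F\in\cover_k^{\sS,s}$ if and only if $F$ has a rooted $(\sS,s)$-stratification. In this case the assumptions even force $\Omega(n^{f-1})$ copies of $F$ through every vertex.
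\end{thm}

The last assertion was left open in \cite{DHSWZ2} already for $k=3$, $\sS=\sU_1$ and $s=2$.

\subsubsection{A characterization of factors}

\begin{thm}\label{thm:factor}
Let $\sS$ be covering and of rank $j$. Suppose that $s\le j$, or that $\sS=\sU_{k-2}$ and $s=k-1$. Then $F\in\factor_k^{\sS,s}$ if and only if
\begin{enumerate}[label=\rm(\roman*)]
\item $F$ has a rooted $(\sS,s)$-stratification, and
\item $F$ has an $\sS$-stratification, and the sizes of the classes of all its $\sS$-stratifications have greatest common divisor $1$.
\end{enumerate}
Conditions {\rm(i)} and {\rm(ii)} are sufficient for every covering $\sS$ and every $s$.
\end{thm}

This solves Problem~\ref{prob} for every $\sS$ when $s=1$. It also solves it completely for $k=3$, since $\sU_1$ is then the only covering family of rank less than $2$.

\subsubsection{Undecidability}
One might expect a similar answer for larger $s$. Our main negative result rules this out.

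\begin{thm}\label{thm:undec}
Let $\sS$ be covering and of rank $j$. Suppose that $j+4\le s\le k-1$, or that $j+2\le s=k-1$. Then no algorithm decides whether a given $k$-graph belongs to $\factor_k^{\sS,s}$.
\end{thm}

Thus, for $1\le j\le k-1$, membership in $\factor_k^{\sU_j,k-1}$ is decidable if and only if $j\ge k-2$. In particular, the codegree problem of \cite{DHSWZ2} has an explicit solution for $k=3$ and no algorithmic solution for any $k\ge4$.

\subsection{Proof techniques}
To embed a stratified $k$-graph we pass to a limit in the sense of Elek and Szegedy \cite{ES}, where every face carries its own random variable. We fix these variables one label at a time, as is done for the three colors in \cite{RRSV}. Each step needs many sets of positive measure to intersect. We obtain this from the structural Ramsey theorem (Lemma~\ref{lem:ramsey}). That lemma extends the half-graph lemma of \cite{DLLWY} and is related to Kallenberg's theory of contractable arrays \cite{Kal}. Its second step is the stability of inner products, familiar in model theory \cite{Hru}. Factors then come from Han's lattice-based absorption \cite{Han}.

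For the constructions we color sets of vertices by trees which record a bounded part of their history. Such truncations are known from finite controllability in database theory \cite{GM,Ros}.

Undecidability comes from divisibility. When $s$ exceeds the rank of $\sS$, the degree condition forces edges which quasi-randomness does not provide. We use these edges as a binary operation on the vertices. Parity obstructions, in the spirit of \cite{LM1,DHSWZ}, then become solutions of equations between terms, and such equations can simulate a Turing machine.

\subsection*{Organization}
Section~\ref{sec:back} derives the backward implications of Theorems~\ref{thm:turan}--\ref{thm:factor} from an embedding lemma, which is proved in Section~\ref{sec:embed}. Section~\ref{sec:avoid} gives the forward implications, and Section~\ref{sec:undec} proves Theorem~\ref{thm:undec}. We close with the remaining cases of Problem~\ref{prob}.

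\section{Proofs of the backward implications}\label{sec:back}

A \emph{dense sequence} is a sequence of $k$-graphs $H$ whose orders $n$ tend to infinity and which are $(p,o(1),\sS)$-dense for a fixed $p>0$. We suppress the index and take limits along a fixed non-principal ultrafilter. A \emph{linear partition} consists of a partition $V_1,\dots,V_r$ of each $V(H)$, where $r$ is fixed and every part has size $\Omega(n)$. Given a $k$-graph $G$, a map $\iota:V(G)\to[r]$ is \emph{robust} if the number of embeddings of $G$ sending each $v$ into $V_{\iota(v)}$, divided by $n^{v(G)}$, has a positive limit.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Consider a dense sequence. Suppose that $G$ has an $\sS$-stratification, or that it has an $(\sS,s)$-stratification and $\delta_s(H)=\Omega(n^{k-s})$.
\begin{enumerate}[label=\rm(\alph*)]
\item For every linear partition there is a robust map $\iota:V(G)\to[r]$ which is constant on each class. Its values can be prescribed on all classes in which no vertex is new in any edge.
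\item Suppose that the $(\sS,s)$-stratification is rooted at $v^*$, and choose a vertex $z$ in each $H$. Then the number of embeddings of $G$ sending $v^*$ to $z$, divided by $n^{v(G)-1}$, has a positive limit.
\end{enumerate}
\end{lemma}

Part (a) with $r=1$ shows that no dense sequence avoids an $\sS$-stratified $k$-graph. This is the backward implication of Theorem~\ref{thm:turan}. Likewise part (b), applied to a sequence of counterexamples, gives the backward implication and the last assertion of Theorem~\ref{thm:cover}.

The \emph{index vector} of a copy of $F$, or of a map $V(F)\to[r]$, is the vector in $\mathbb Z^r$ which counts its vertices in each part. Let $\bu_1,\dots,\bu_r$ be the unit vectors. We call a lattice in $\mathbb Z^r$ \emph{full} if it contains all differences $\bu_a-\bu_b$. The next statement combines \cite[Lemmas 2.6--2.9]{DHSWZ}, which build on \cite{HT,HZZ}.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
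Given $F$ and $\eta,\eps>0$, there are $\delta>0$ and positive functions $\omega(\cdot)$, $n_0(\cdot)$ as follows. Let $H$ be a $k$-graph of large order $n$ in which every vertex lies in at least $\eta n^{f-1}$ copies of $F$. Then $V(H)$ has a partition $V_0,V_1,\dots,V_r$, with $|V_0|\le\eps n$ and $|V_a|\ge\delta n$ for $a\in[r]$, which has the following property for every $\lambda>0$ with $n\ge n_0(\lambda)$.

If the vectors which are index vectors of at least $\lambda n^f$ copies of $F$ in $H-V_0$ generate a full lattice, then there is a set $W$ such that $H[W\cup U]$ has an $F$-factor whenever $U\subseteq V(H)\setminus W$, $|U|\le\omega(\lambda)n$ and $f$ divides $|U|$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small in terms of $\eps$ and $f$. Every vertex forms a copy of $F$ with at least $\eta n^{f-1}/f!$ sets of size $f-1$. Let $c=\lceil 2f!/\eta\rceil$. By inclusion--exclusion, among any $c+1$ vertices there are two which share at least $n^{f-1}/c^2$ of these sets. This is the reachability assumption of \cite[Lemmas 2.6 and 2.7]{DHSWZ}. These lemmas give a partition with $|V_0|\le\eta^2n$ whose other parts have linear size and are closed in the sense defined there. If the lattice is full, then $V(H)\setminus V_0$ is closed by \cite[Lemma 2.8]{DHSWZ}, and \cite[Lemma 2.9]{DHSWZ} gives $W$.
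\end{proof}

\begin{lemma}\label{lem:crit}
Let $\sS$ be covering, and let $F$ have both an $\sS$-stratification and a rooted $(\sS,s)$-stratification. Suppose that, for every dense sequence with $\delta_s(H)=\Omega(n^{k-s})$ and every linear partition, the index vectors of the robust maps on $F$ generate a full lattice. Then $F\in\factor_k^{\sS,s}$.
\end{lemma}

\begin{proof}
Otherwise there is a dense sequence with $f\mid n$, $\delta_s(H)\ge\alpha n^{k-s}$ and no $F$-factors. By Lemma~\ref{lem:embed}(b) we may assume that every vertex lies in at least $\eta n^{f-1}$ copies of $F$, for a fixed $\eta>0$. Take the partitions from Lemma~\ref{lem:absorb} with $\eps=\alpha/2$, and pass to a subsequence on which $r$ is constant.

As $\sS$ is covering, induced subgraphs of linear size again form a dense sequence. This applies to the $k$-graphs $H-V_0$, which have minimum $s$-degree at least $\alpha n^{k-s}/2$. Hence for some $\lambda>0$ infinitely many $H$ satisfy the lattice condition of Lemma~\ref{lem:absorb}. Take such an $H$ far enough along the sequence, and its set $W$. Since $\pi_\sS(F)=0$, any $\omega(\lambda)n$ vertices span a copy of $F$. Remove disjoint copies from $H-W$ greedily until at most $\omega(\lambda)n$ vertices remain. Their number is divisible by $f$, because $n$ and $|W|$ are. So $W$ absorbs them and $H$ has an $F$-factor, a contradiction.
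\end{proof}

\begin{proof}[Proof of the backward implication of Theorem~\ref{thm:factor}]
Let $C$ be a class of an $\sS$-stratification of $F$. No vertex is new, because $\sS$ is covering. By Lemma~\ref{lem:embed}(a), the constant map $b$ is robust, and so is the map which equals $a$ on $C$ and $b$ elsewhere. Thus the lattice in Lemma~\ref{lem:crit} contains $|C|(\bu_a-\bu_b)$. By (ii) it is full, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Proof of the Embedding Lemma}\label{sec:embed}

\subsection{An intersection lemma}
Fix an integer $L$. A \emph{picture} is a finite linearly ordered set in which every non-empty subset of size at most $k$ has a label in $\{0,1,\dots,L\}$. Embeddings of pictures preserve the order and all labels. We use the following theorem of Abramson and Harrington \cite{AH} and Ne\v set\v ril and R\"odl \cite{NR}.

\begin{thm}\label{thm:NR}
For every picture $Q$ and integer $c$ there is a picture $Q'$ such that, for every $c$-coloring of the subsets of $Q'$, some copy of $Q$ has the property that any two of its subsets which induce isomorphic pictures have the same color.
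\end{thm}

A family $\cI$ of $k$-subsets of a picture is \emph{coherent} if, for all $e,e'\in\cI$, the increasing bijection $e\to e'$ preserves labels and fixes every vertex of $e\cap e'$.

\begin{lemma}\label{lem:ramsey}
For every picture $P$ and $\eps>0$ there is a picture $Q$ as follows. Whenever each $k$-subset $e$ of $Q$ is assigned a set $X_e\subseteq[0,1]$ of measure at least $\eps$, there is a copy of $P$ in which $\bigcap_{e\in\cI}X_e$ has positive measure for every coherent family $\cI$.
\end{lemma}

\begin{proof}
Suppose that every picture has a \emph{bad} assignment, one with no such copy of $P$. Restrictions of bad assignments are bad. Enumerate all pictures, and let $Q_m$ contain the first $m$ of them. Color each subset of a large picture by the measures of all intersections indexed by families inside it, rounded to multiples of $1/m$. Theorem~\ref{thm:NR} gives a bad assignment on $Q_m$ for which these measures depend, up to $1/m$, only on isomorphism types. A diagonal argument yields numbers $t(R,\cI)$, for all pictures $R$ and all families $\cI$ of $k$-subsets of $R$, such that:
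\begin{quote}
every picture $Q$ has a sequence of bad assignments along which the measure of $\bigcap_{e\in\cI}X_{\psi(e)}$ tends to $t(R,\cI)$, for all $R$, $\cI$ and all embeddings $\psi:R\to Q$.
\end{quote}
We show that $t(R,\cI)>0$ when $\cI$ is coherent. This contradicts the case $Q=P$.

\smallskip
\noindent\emph{Step 1. If no member of $\cI$ contains $A$, then $t(R,\cI)$ does not depend on the label of $A$.}

Let $R'$ differ from $R$ only in that label. Form $Q$ by replacing each vertex of $A$ with an interval of $N$ clones. Sets with at most one clone of each vertex inherit their labels, and the other sets get label $0$. The exception is that each copy $a\in[N]^A$ of $A$ takes its label from $R$ or from $R'$, according to a sign $\sigma_a=\pm1$. Thus every $a$ determines a copy of $R$ or $R'$. Write $e(a)$ for the image of $e$ in it.

For $\omega\in[0,1]$, the set of $a$ with $\omega\in\bigcap_{e\in\cI}X_{e(a)}$ is an intersection of sets each of which ignores some coordinate. There are at most $2^{|A|N^{|A|-1}}$ such intersections $Y$, and $[N]^A$ is one of them. By Hoeffding's inequality we can choose the signs so that $\sum_{a\in Y}\sigma_a=o(N^{|A|})$ uniformly in $Y$. Integrating over $\omega$ and taking the limit of the assignments gives $(t(R,\cI)-t(R',\cI))N^{|A|}=o(N^{|A|})$, as required.

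\smallskip
\noindent\emph{Step 2. If $u<v$ are consecutive and no member of $\cI$ contains both, then exchanging them in the order does not change $t(R,\cI)$.}

Let $R'$ be the resulting picture. Form $Q$ by replacing $u,v$ with clones $u_1<v_1<\dots<u_N<v_N$. The pair $u_a,v_b$ determines a copy of $R$ if $a\le b$, and of $R'$ if $a>b$. The indicator function of the corresponding intersection is a product $g_a(\omega)h_b(\omega)$ of two indicator functions. Hilbert's inequality gives
\[
\Bigl|\sum_{a\ne b}\frac{g_a(\omega)h_b(\omega)}{b-a}\Bigr|\le\pi N .
\]
Hence $|t(R,\cI)-t(R',\cI)|\sum_{a<b}1/(b-a)\le\pi N$. The sum has order $N\log N$, so the two numbers agree.

\smallskip
\noindent\emph{Step 3.} Let $\cI$ be coherent and non-empty. Deleting the vertices outside $\bigcup\cI$ does not change $t(R,\cI)$. Each remaining vertex has the same position in all members of $\cI$ containing it. Two consecutive vertices whose positions are in the wrong order lie in no common member. By Step 2 we may therefore sort the vertices by position.

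Let $K_m$ be obtained from one member of $\cI$ by replacing every vertex with $m$ clones, and let $\mathcal T_m$ be its family of transversals. By Step 1 we may assume that $R\subseteq K_m$ and $\cI\subseteq\mathcal T_m$ for some $m$. Now take $Q=K_N$. For uniform $\omega$, the $k$-partite $k$-graph $\{e\in\mathcal T_N:\omega\in X_e\}$ has expected density at least $\eps$. By repeated use of Jensen's inequality, a random part-respecting map $K_m\to K_N$ sends all of $\mathcal T_m$ into this $k$-graph with probability at least $\eps^{m^k}$. With probability $1-O(1/N)$ the map is injective, and then its image is a copy of $K_m$. Therefore $t(R,\cI)\ge t(K_m,\mathcal T_m)\ge\eps^{m^k}$.
\end{proof}

\subsection{Limits of dense sequences}
Let $\mathbf V$ be the ultraproduct of the vertex sets of a dense sequence. Each power $\mathbf V^m$ carries the Loeb probability measure. The measure of an ultraproduct of sets is the limit of their densities, and every measurable set differs from such an ultraproduct by a null set. We need the separable realization theorem of Elek and Szegedy.

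\begin{thm}[\cite{ES}]\label{thm:ES}
Given finitely many measurable subsets of $\mathbf V^k$, there are symmetric measurable maps $\phi_m:\mathbf V^m\to[0,1]$, $m\in[k]$, as follows. For every $N$ and a random $x\in\mathbf V^N$, the variables $\xi_A=\phi_{|A|}(x_A)$, with $A\subseteq[N]$ and $1\le|A|\le k$, are independent and uniform. Each given set is defined, up to a null set, by a Borel condition on the variables $\xi_A$ with $A\subseteq[k]$.
\end{thm}

If a given set depends only on $x_{[m]}$, then its condition almost surely depends only on the $\xi_A$ with $A\subseteq[m]$. This follows by comparing two independent extensions of $x_{[m]}$.

Apply the theorem to the ultraproducts of the sets of ordered edges, of the ordered links of $z$, and of the parts $V_a$. Call the first two $\mathbf E$ and $\mathbf E^*$. The parts correspond to a partition $Y_1,\dots,Y_r$ of $[0,1]$ into sets of positive measure.

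Let $\cB\subseteq\cP([k])$ have shape $\sS$. A condition on $\xi_S$ is, up to a null set, an ultraproduct of conditions on $x_S$. So Definition~\ref{def:dense} gives $\PP(\mathbf E\cap Z)\ge p\,\PP(Z)$ for every product event $Z$ in the variables $\xi_S$, $S\in\cB\setminus\{\emptyset\}$. Thus the conditional probability of $\mathbf E$ given these variables is almost surely at least $p$. Under the degree assumption we may decrease $p$ so that $H$ is $(p,o(1),\sD_s)$-dense and the link of $z$ is $(p,o(1),\sD_{s-1})$-dense. The same conclusion then holds for $\mathbf E$ with shape $\sD_s$, and for $\mathbf E^*$ with shape $\sD_{s-1}$.

\subsection{The proof of Lemma~\ref{lem:embed}}
Let $L$ be the largest label of $G$, and view $G$ as a picture by giving label $0$ to the non-faces. An \emph{edge} of an arbitrary picture is a $k$-set which is isomorphic, as a picture, to an edge of $G$. It inherits the base of a fixed such edge of $G$. Then (S1) and (S2) hold for the edges of every picture.

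Attach independent uniform variables $\xi_A$ to the non-empty subsets of size at most $k$ of a picture. For an edge $e$, let $E_e$ be the event that the variables inside $e$ satisfy the condition for $\mathbf E$. In part (b), if $e$ contains a vertex $v$ with the label of $v^*$, use instead the condition for $\mathbf E^*$ on $e\setminus\{v\}$. In all cases
\begin{equation}\label{eq:cond}
\PP\bigl(E_e\mid \xi_A:A\in\cB_e\setminus\{\emptyset\}\bigr)\ge p\quad\text{almost surely.}
\end{equation}

We prove the following claim by induction on $\tau\in\{0,\dots,L\}$.

\smallskip
\noindent\textbf{Claim.} \emph{For every picture $P$, the variables with labels $1,\dots,\tau$ satisfy the following with positive probability. Every $E_e$ has conditional probability at least $2^{-\tau}p$ given these variables. Moreover, in part {\rm(a)}, we have $\xi_{\{v\}}\in Y_a$ whenever the label of $v$ is at most $\tau$ and is the label of a class with prescribed value $a$.}
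\smallskip

The case $\tau=0$ follows from \eqref{eq:cond}. Let $\tau\ge1$, put $\eps=2^{-\tau}p$, and take $Q$ from Lemma~\ref{lem:ramsey}. Fix an outcome satisfying the claim for $Q$ and $\tau-1$.

Suppose that an edge $e$ has a new set $J_e$ with label $\tau$. By (S1) and (S2), no other subset of $e$ has this label. Let $X_e$ consist of the values of $\xi_{J_e}$ for which the conditional probability of $E_e$ remains at least $\eps$. That probability was at least $2\eps$, so $X_e$ has measure at least $\eps$. For all other $k$-sets put $X_e=[0,1]$. Lemma~\ref{lem:ramsey} gives a copy of $P$. There are finitely many copies, so one of them works for a set of outcomes of positive measure. We restrict attention to it.

For a set $J$ with label $\tau$, the edges $e$ with $J_e=J$ form a coherent family. Indeed, by (S2) the increasing bijection between two of them preserves labels and fixes $J$ pointwise. If $u$ is another common vertex, then $J\cup\{u\}$ is new in both edges, so (S2) shows that $u$ is fixed as well. Hence, with positive probability, every such $\xi_J$ lies in $\bigcap_{e:J_e=J}X_e$. A vertex with a prescribed value is never new, so we can also require its variable to lie in the appropriate $Y_a$.

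Now consider an edge with no new set of label $\tau$. If none of its subsets has label $\tau$, its conditional probability has not changed. Otherwise a member of its base has label $\tau$. Then no new set has been exposed, by (S1), and \eqref{eq:cond} applies. This proves the claim.

For $\tau=L$ each $E_e$ is determined by the exposed variables. So all these events occur together with positive probability. Taking $P=G$ proves (b), since non-injective maps are negligible. For (a), use Theorem~\ref{thm:NR} to choose $P$ so that every $r$-coloring of its vertices has a copy of $G$ with monochromatic classes. Color $v$ by the index of the set $Y_a$ containing $\xi_{\{v\}}$. One copy and one coloring occur with positive probability, and this coloring is the required robust map. \qed

\section{Avoiding copies, covers and factors}\label{sec:avoid}

For a $k$-set $e\subseteq[n]$ and $A\subseteq[k]$, let $e_A$ be the image of $A$ under the increasing bijection $[k]\to e$. A \emph{rule} over a finite set $\Omega$ is a set of colorings of $\cP([k])\setminus\{\emptyset\}$ by $\Omega$. Give every non-empty set of at most $k$ vertices of $[n]$ an independent uniform color $c(\cdot)\in\Omega$. The \emph{random $k$-graph of the rule} consists of the $e$ for which $A\mapsto c(e_A)$ belongs to the rule. A rule is \emph{$\sS$-extendable} if, for every $\cB\subseteq\cP([k])$ of shape $\sS$, every coloring of $\cB\setminus\{\emptyset\}$ extends to a member of the rule.

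\begin{lemma}\label{lem:random}
Let $H$ be the random $k$-graph of a rule, and let $p=|\Omega|^{-2^k}$. With probability $1-o(1)$:
\begin{enumerate}[label=\rm(\alph*)]
\item if the rule is $\sS$-extendable, then $H$ is $(p,o(1),\sS)$-dense;
\item if the rule is $\sD_s$-extendable, then $\delta_s(H)\ge\frac p2\binom{n-s}{k-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the sets of $m$-tuples of distinct vertices obtained by prescribing the order type, an interval for each entry, and arbitrary conditions on proper subtuples. There are $2^{o(n^m)}$ such sets. By Hoeffding's inequality, with probability $1-o(1)$ each such set $Y$, for $m\le k$, has $|Y|/|\Omega|+o(n^m)$ members of each color.

Take $\mathcal K$ as in Definition~\ref{def:dense}. Split its tuples with distinct entries according to their order type and the colors of the sets $\{x_i:i\in S\}$, $S\in\sS$. In each of the boundedly many pieces, a tuple is an edge as soon as every $\{x_i:i\in A\}$ with $A\notin\sS$ has a certain color. Impose these requirements in order of increasing $|A|$. When we reach $A$, no earlier condition other than the order type involves all coordinates in $A$. After fixing the other coordinates we therefore have a set $Y$ as above. So each requirement keeps a fraction $1/|\Omega|$ of the tuples, up to an error $o(n^k)$.

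(b) Fix an $s$-set $T$ and the colors of its subsets. Every $k$-set containing $T$ is an edge with probability at least $p$. There are $O(n^i)$ relevant sets with $i\ge1$ vertices outside $T$, and each affects the degree of $T$ by at most $n^{k-s-i}$. By McDiarmid's inequality the degree is too small with probability $e^{-\Omega(n)}$. Now sum over $T$.
\end{proof}

We next define a rule whose small subgraphs are stratified. Let $M$ be the number of faces of $F$, let $D=2M+1$, and let $\mathfrak B$ consist of the families in $\cP([k])$ of shape $\sS$ or $\sD_s$. Put $\Omega_0=\{*\}$, and let $\Omega_{d+1}$ be the set of tuples
\[
\bigl(a,\cB,A,(\omega_S)_{S\in\cB\setminus\{\emptyset\}}\bigr),\qquad 0\le a\le 2^{k(D+2)},\quad \cB\in\mathfrak B,\quad A\subseteq[k],\quad\omega_S\in\Omega_d .
\]
We view such a tuple as a rooted tree whose root has the integer \emph{tag} $a$ and whose branches are the $\omega_S$. Keeping the first $d$ levels of a tree $\omega$ gives its truncation $\omega|_d\in\Omega_d$. Let $\Omega$ consist of the members of $\Omega_D$ with non-zero root tag. For inputs $\omega_S\in\Omega_D$ define
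\[
\Phi_{\cB,A}\bigl((\omega_S)_S\bigr)=\bigl(a,\cB,A,(\omega_S|_{D-1})_S\bigr)\in\Omega,
\]
where $a$ is the least positive tag which occurs nowhere in the inputs. Given a coloring $c$ with values in $\Omega_D$, call $e$ a \emph{$\cB$-edge} if
\[
c(e_A)=\Phi_{\cB,A}\bigl((c(e_S))_{S\in\cB\setminus\{\emptyset\}}\bigr)\quad\text{for all }A\notin\cB .
\]

\begin{lemma}\label{lem:trees}
Suppose that each edge $e$ of a copy of $F$ is a $\cB$-edge for some $\cB=\cB(e)$. Then this copy has a stratification with bases $\{e_S:S\in\cB(e)\}$ in which faces with the same label have the same root tag.
\end{lemma}

\begin{proof}
Write $A\sim_dA'$ if $c(A)|_d=c(A')|_d$. These equivalence relations on the $M$ faces become finer as $d$ grows. So $\sim_d$ and $\sim_{d+1}$ coincide for some $d$ with $M<d\le2M$. We give each equivalence class its own label and use the order of $[n]$.

Suppose that $A$ is new in $e$, $A'$ is new in $e'$, and $A\sim_{d+1}A'$. Their colors then show the same tag, the same $\cB$ and the same position, and corresponding members of the two bases are $\sim_d$-equivalent. By the definition of $\Phi$, corresponding new sets are $\sim_{d+1}$-equivalent too. This gives (S2).

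Draw an arrow from the equivalence class of each new set to that of each non-empty base set of the same edge. To obtain (S1) it suffices to exclude directed cycles. Suppose that $\omega_0,\dots,\omega_m=\omega_0\in\Omega_d$ are the truncated colors along a cycle, where $1\le m\le M$. Each $\omega_{i+1}|_{d-1}$ is a branch of $\omega_i$. Since $d>m$, the root tag of $\omega_0$ occurs again in $\omega_0$ at distance $m$ from the root. This is impossible, as $\omega_0$ is a truncation of a value of $\Phi$.
\end{proof}

\begin{proof}[Proof of the forward implication of Theorem~\ref{thm:turan}]
For a random coloring by $\Omega$, let $H_1$ consist of all $\cB$-edges with $\cB$ of shape $\sS$. This rule is $\sS$-extendable, so $H_1$ is $(p,o(1),\sS)$-dense with probability $1-o(1)$. If $F$ has no $\sS$-stratification, then $H_1$ is $F$-free by Lemma~\ref{lem:trees}.
\end{proof}

\begin{proof}[Proof of the forward implication of Theorem~\ref{thm:cover}]
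Recolor one vertex $z$ by a member of $\Omega_D$ with root tag $0$. Let $H_2$ consist of the edges of $H_1-z$ and all $\cB$-edges with $\cB$ of shape $\sD_s$. With probability $1-o(1)$ it is $(p,o(1),\sS)$-dense and $\delta_s(H_2)=\Omega(n^{k-s})$. Here the proof of Lemma~\ref{lem:random}(b) also applies when $z\in T$, because $\Phi$ accepts all inputs in $\Omega_D$.

No value of $\Phi$ has root tag $0$, so $z$ is never new. By Lemma~\ref{lem:trees}, every copy of $F$ through $z$ has an $(\sS,s)$-stratification rooted at $z$.
\end{proof}

\begin{proof}[Proof of the forward implication of Theorem~\ref{thm:factor}]
Let $F\in\factor_k^{\sS,s}$. The $k$-graph $H_2$, with $f\mid n$, gives (i). For (ii) we use that, for a fixed prime $q$ and a fixed $\theta\in(0,1)$, a $\mathrm{Bin}(n,\theta)$ variable is divisible by $q$ with probability $1/q+o(1)$.

Suppose first that $s\le j$. Every $s$-subset of $[k]$ belongs to a family of shape $\sS$, so the rule of $H_1$ is also $\sD_s$-extendable. If (ii) fails, some prime $q$ divides all class sizes of all $\sS$-stratifications of $F$. Let $X$ be the set of vertices with root tag $1$. By Lemma~\ref{lem:trees}, every copy of $F$ in $H_1$ meets $X$ in a multiple of $q$ vertices. With probability bounded away from zero $q$ does not divide $|X|$, and then there is no $F$-factor. This contradicts Lemma~\ref{lem:random} and the choice of $F$.

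Now let $\sS=\sU_{k-2}$ and $s=k-1$, so that $k\ge3$. If $F$ has no $\sS$-stratification, add to the $F$-free $k$-graph $H_1$ all $k$-sets meeting a fixed set of $\lfloor n/(2f)\rfloor$ vertices. The result has linear minimum codegree and no $F$-factor. Hence $F$ has an $\sS$-stratification. In its order, every $(k-1)$-set has the same positions in all edges containing it.

Call two vertices \emph{twins} if they extend the same $(k-1)$-set to edges, and call the components of this relation \emph{blocks}. Consider the rule over $\{0,1\}$ in which $e$ is an edge when $c(\{v\})=c(e\setminus\{v\})$ for all $v\in e$. It is both $\sU_{k-2}$-extendable and $\sD_{k-1}$-extendable, and twins have the same color. As before, the block sizes of $F$ must have greatest common divisor $1$.

It remains to make the blocks into classes. Keep the order above, label vertices by their blocks, and give label $1$ to all other faces of size at most $k-2$. Give a new set $A\subseteq e$ a large label which encodes the positions of $A$ and the sequence of blocks of the vertices of $e$. This is well defined, since two edges through a $(k-1)$-set differ by twins in the same position. Conditions (S1) and (S2) are immediate.
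\end{proof}

\section{Proof of Theorem~\ref{thm:undec}}\label{sec:undec}

We run Turing machines on the empty input and give them two halting states, accepting and rejecting. By a classical theorem of computability theory, the accepting machines and the rejecting machines cannot be separated by a decidable set. From a machine $\mathsf M$ we shall compute a $k$-graph $F$ which lies in $\factor_k^{\sS,s}$ if $\mathsf M$ accepts, and does not if $\mathsf M$ rejects.

\subsection{Equations between terms}
A \emph{term} is built from variables by one binary operation, which is neither associative nor commutative. An operation is \emph{idempotent} if $a\cdot a=a$ for all $a$.

\begin{lemma}\label{lem:terms}
From $\mathsf M$ one can compute a finite set $\Sigma$ of pairs of distinct terms with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\mathsf M$ accepts, there are terms $x=t_0,t_1,\dots,t_m=y$ in two variables $x,y$ such that each $\{t_{i-1},t_i\}$ arises from a pair in $\Sigma$ by substituting terms for its variables.
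\item If $\mathsf M$ rejects, there are a finite set $\mathbb A$ with an idempotent operation and a non-constant map $g:\mathbb A\to\mathbb Z_2$ such that $g(t)=g(t')$ for every $\{t,t'\}\in\Sigma$ and all values of the variables in $\mathbb A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We simulate $\mathsf M$ with three stacks, written as words with the top on the right. Each starts with a marker $\#$ which occurs nowhere else. Two stacks hold the two halves of the tape, with the state on top of the first. As in Bennett's reversible simulation \cite{Ben}, the third records the instructions used so far. An instruction $\alpha\to\alpha'$ replaces suffixes $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of the stacks by $\alpha'=(\alpha'_1,\alpha'_2,\alpha'_3)$. Here $\alpha_3$ is empty, $\alpha'_3$ is the name of the instruction, and $\#$ can occur only as a first letter. At most one instruction applies to a configuration, and none to a halting one.

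Encode the letters by distinct words of equal length over $\{x,y\}$, each ending in $xyx$. Read a word of variables as a product from left to right, and write $[u,v]=(u\cdot x)\cdot(v\cdot y)$. With three further variables $z_1,z_2,z_3$, define
\[
\langle\alpha\rangle=\bigl([[w_1,w_2],w_3]\cdot x\bigr)\cdot y,\qquad\text{where } w_i=z_i\,xyx\,\alpha_i .
\]
We call the subterms $z_ixyx$ the \emph{feet}. Let $c^0$ be the initial configuration, and let $\alpha^+$ consist of the accepting state and two empty words. The set $\Sigma$ consists of
\[
\{x,\langle c^0\rangle\},\qquad \{\langle\alpha^+\rangle,y\},\qquad\text{and}\qquad\{\langle\alpha\rangle,\langle\alpha'\rangle\}\ \text{ for each instruction }\alpha\to\alpha'.
\]

For (a), take $x$, then the terms $\langle c\rangle$ along the run with $x$ substituted for each $z_i$, and then $y$. Since every codeword ends in $xyx$, consecutive terms are instances of pairs in $\Sigma$.

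For (b), let $\cR$ be the finite set of configurations in the run. It is closed under the instructions. It is also closed under their inverses, because the third stack names the last instruction used. Let $N$ exceed the lengths of the encoded stacks in $\cR$, and let $D$ exceed $N$ plus the depth of every term in $\Sigma$.

Let $\mathbb A$ be the set of complete binary trees of depth $D$ whose nodes each carry a tag in $[2^{D+2}]$ and a bit. Let $g$ be the bit at the root. Put $u\cdot u=u$. For $u\ne v$ we call the product $u\cdot v$ \emph{proper} and define it as follows. Its two branches are $u$ and $v$ without their last levels. Its root tag is the least tag occurring in neither $u$ nor $v$. Its root bit is $g(v)+1$ if it displays a member of $\cR$, and $g(v)$ otherwise. Here the tree \emph{displays} $c$ if, for each occurrence of $x$ or $y$ in $\langle c\rangle$ outside the feet, the node with the same address has bit $g(v)+1$ or $g(v)$, respectively.

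Fix values of the variables in $\mathbb A$. We claim:
\begin{equation}\label{eq:foot}
\text{if a subterm from $\Sigma$ which contains a foot has the value of $x$ or of $y$, then $x=y$.}
\end{equation}
Suppose that it has the value of $x$, and follow the products from the first $x$ in the foot up to the subterm. The root tag of $x$ occurs in every value on this path. If some product on the path were proper, the last such product would give the subterm a different root tag. So none is proper. One of them has the factor $y$, whence $x=y$. The other case is the same, using the second $x$ in the foot.

Suppose that $g(x)=g(y)$, and consider a term $\langle\alpha\rangle=(u\cdot x)\cdot y$ from $\Sigma$. If the outer product is not proper, its value is $y$. If the inner product is not proper, then $u=x=y$ by \eqref{eq:foot}, and the value is again $y$. If both are proper, the node at the address of this $x$ has bit $g(y)$, so nothing is displayed. In all cases $g(\langle\alpha\rangle)=g(y)$, and all the equations hold.

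Suppose that $g(x)\ne g(y)$. By \eqref{eq:foot}, every product outside the feet with right factor $x$ or $y$ is proper. The products $(u\cdot x)\cdot(v\cdot y)$ are proper too, since the right children of their factors have different bits. In the value of the $i$th foot, read the bits of the right children of the first $N$ nodes on the leftmost path, deepest first. Writing $x$ for $g(x)$ and $y$ for $g(y)$ gives a word $\sigma_i$. Then $\langle\alpha\rangle$ displays $c\in\cR$ exactly when $c_i$ is a suffix of $\sigma_i\alpha_i$ for each $i$. Because of the markers $\#$, this means that $c_i=d_i\alpha_i$ with $d_i$ a suffix of $\sigma_i$.

Hence $\langle c^0\rangle$ displays $c^0$ and has bit $g(x)$, while $\langle\alpha^+\rangle$ displays no member of $\cR$ and has bit $g(y)$. For an instruction $\alpha\to\alpha'$, the closure properties of $\cR$ show that $\langle\alpha\rangle$ displays a member of $\cR$ if and only if $\langle\alpha'\rangle$ does. So these two terms have the same bit.
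\end{proof}

\subsection{The $k$-graph $F$}
Put $h=2$ if $s\ge j+4$, and $h=1$ otherwise. In the second case $s=k-1$. In both cases $s-h\ge j+1$, $s-h>h$ and $1<j+1<k-1$.

To put a \emph{bond} on a non-empty vertex set $C$ means to add a complete $k$-partite $k$-graph with one part $C$ and $k-1$ \emph{private} parts, each consisting of two added vertices. To \emph{double} a vertex means to add a second vertex and put a bond on the pair. Let $K$ be the complete $k$-partite $k$-graph with all parts of size two.

A \emph{module} has three edges $e,e',e''$. The edge $e$ is a disjoint union $U\cup W\cup Y$ with
\[
|U|=s-h,\qquad |W|=h,\qquad |Y|=k-s .
\]
The edge $e'$ meets $e$ in $j+1$ vertices of $U$. The edge $e''$ meets $e\cup e'$ in $j$ of these vertices and one vertex of $W$. The vertices of $Y$ are the \emph{outputs}, and one of them is the \emph{main output}. The \emph{right} vertices are those of $W$ and one vertex of $e''\setminus e$. All other vertices are \emph{left} vertices. Thus $e'$ has only left vertices, while $e''$ has $k-2\ge2$ left vertices and two right vertices.

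For $\{t,t'\}\in\Sigma$ define a $k$-graph $F_{t,t'}$ as follows. Take disjoint non-empty sets $C_u$, one for each subterm $u$ of $t$ or $t'$, such that $|C_u|$ is odd exactly when $u\in\{t,t'\}$. For each product $u=u_1\cdot u_2$ insert a module with its left vertices in $C_{u_1}$, its right vertices in $C_{u_2}$ and its main output in $C_u$. Its other outputs are added vertices. The sets $C_u$ are chosen large enough for the modules to be vertex-disjoint. Finally, put a bond on every $C_u$ and double every output other than the main ones.

If $h=2$ we need one more $k$-graph $F_0$. It has an edge $e=U_0\cup Y_0$, with $|U_0|=s-1$ and $|Y_0|=k-s+1$, and an edge $e'$ meeting $e$ in $j+1$ vertices of $U_0$. Put a bond on $U_0\cup e'$, enlarged by an added vertex if necessary to make its size even. Double all but two vertices of $Y_0$, and call one of these two $v^*$.

Let $F$ be the disjoint union of $K$, all the $F_{t,t'}$, and $F_0$ if $h=2$. We call these $k$-graphs the \emph{pieces} of $F$.

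\subsection{If $\mathsf M$ rejects}
Take $\mathbb A$ and $g$ from Lemma~\ref{lem:terms}(b). Define a map $\Psi$ from the multisets of $s$ elements of $\mathbb A$ to $\mathbb A$, writing multiplicities as exponents. Put $\Psi(a^{s-h}b^h)=a\cdot b$, and also $\Psi(a^{s-1}b)=b$ if $h=2$. All other values are arbitrary. This is consistent because $s-h>h$ and the operation is idempotent.

Give each vertex a random \emph{value} in $\mathbb A\times[k]$, whose first coordinate we call its \emph{element}. Give each $(j+1)$-set a random \emph{mark}, which is either $*$ or a multiset of $k$ values. We distinguish two types of $k$-sets $e$.
\begin{enumerate}[label=(\Roman*)]
\item Every $(j+1)$-subset of $e$ is marked with the multiset of values of $e$.
\item There is an $s$-set $B\subseteq e$ such that every $(j+1)$-subset of $e$ not contained in $B$ is marked $*$. Moreover, each vertex of $e\setminus B$ has a value occurring only once in $e$, and its element is obtained by applying $\Psi$ to the elements of $B$.
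\end{enumerate}
The \emph{kind} of such a set consists of its type and its multiset of values. A kind is \emph{feasible} for a $(k-1)$-set if it can be attained by adding a vertex and choosing its value and the marks through it. Each $(k-1)$-set receives a random ranking of all kinds and \emph{selects} the first feasible one, if there is any. Let $H$ consist of the $k$-sets whose kind is selected by all their $(k-1)$-subsets.

This is the random $k$-graph of a rule, with the values, marks and rankings as coordinates of the colors. Any coloring of the sets of size at most $j$ extends to type~I, and any coloring inside an $s$-set extends to type~II. Unprescribed rankings can be chosen to select the resulting kind. If $s=k-1$, one ranking is prescribed, and we extend to the kind which it selects. So the rule is $\sS$-extendable and $\sD_s$-extendable, and Lemma~\ref{lem:random} applies.

Let $X$ be the set of vertices whose element $a$ has $g(a)=1$. We show that every copy of every piece meets $X$ in an even number of vertices. Since $|X|$ is odd with probability $1/2+o(1)$, this proves that $F\notin\factor_k^{\sS,s}$.

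Two edges sharing $k-1$ vertices have the same kind, so their remaining vertices have the same value. Therefore values are constant on every part of a bond. This settles $K$, and shows that private parts and doubled vertices contribute evenly.

Consider a module in a copy of $F_{t,t'}$. Let $a$ and $b$ be the elements of its left and right vertices. No value occurs exactly once in $e'$ or in $e''$, so both have type~I. If $e$ has type~I, the mark of $e\cap e'$ shows that all values in $e$ are equal. Then the outputs have element $a=b=a\cdot b$. If $e$ has type~II, then $U\subseteq B$, because the value on $U$ is repeated. Also $W\subseteq B$: for $h=2$ the value on $W$ is repeated, and for $h=1$ the mark of $e\cap e''$ is not $*$. So $B=U\cup W$, and again the outputs have element $a\cdot b$.

It follows that the element on $C_u$ is the value of the term $u$, when each variable is given the element on its own set. The parity of the copy is therefore $g(t)+g(t')=0$.

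In a copy of $F_0$, either $e$ has type~I and all its values are equal, or $B$ consists of $U_0$ and one vertex of $Y_0$. In both cases all vertices of $Y_0$ have the same element. So the parity is again zero.

\subsection{If $\mathsf M$ accepts}
We verify the assumptions of Lemma~\ref{lem:crit}.

\begin{observation}\label{obs:bond}
Let $C$ lie in one class of a stratified $k$-graph. The stratification extends over a bond on $C$, with bases of shape $\sS$ and with each private part forming a class.
\end{observation}

\begin{proof}
Put the private parts, one after another, at the beginning of the order. Use the same positions for the base in all added edges. Give each added face a label which exceeds all old labels and encodes the set of parts it meets, numbering the base sets first. No vertex is new in an added edge, since $\sS$ is covering.
\end{proof}

\noindent\emph{An $\sS$-stratification.}
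Every module is $k$-partite, and so is the pair $e,e'$ in $F_0$. Order each of them as an interval sorted by parts, and put the private parts of the bonds first. An edge of a bond meets each edge outside that bond in at most one vertex. So every pair has the same positions in all edges containing it. By Theorem~\ref{thm:turan} we get $\pi_\sS(F)\le\pi_{\sU_1}(F)=0$, and $F$ has an $\sS$-stratification.

\smallskip
\noindent\emph{A rooted stratification.}
It suffices to root one piece, since different pieces may use disjoint sets of labels.

If $h=1$, order $K$ by parts and let $\{v^*,v'\}$ be the first part. The base of an edge through $v^*$ consists of its subsets avoiding the last part. The base of an edge through $v'$ consists of its subsets avoiding $v'$. The label of a face encodes which parts it meets and which of $v^*,v'$ it contains. Number first the faces avoiding both $v'$ and the last part, then the other faces avoiding $v'$, and then the rest.

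If $h=2$, use $F_0$. Give $e$ the base $\cP(U_0\cup\{v^*\})$ and give $e'$ a base of shape $\sS$. Give label $1$ to the vertices of $U_0\cup e'$ and a label of its own to every other face of $e$ or $e'$. Number first the faces new in neither edge, then those new in $e'$, and then those new in $e$. Add the remaining vertices of the bonded sets with the appropriate labels, and apply Observation~\ref{obs:bond}.

\smallskip
\noindent\emph{The lattice.}
Take the sequence $x=t_0,\dots,t_m=y$ from Lemma~\ref{lem:terms}(a). For each step, take a copy of the piece $F_{t,t'}$ from which it arises, and replace the indices $u$ of its sets $C_u$ by their images under the substitution. Let $G$ be the disjoint union of these $m$ copies. We give $G$ an $(\sS,s)$-stratification in which all sets indexed by the same term $u$ have the same label $\ell(u)$.

Fix an ordering of the vertices of a module, and arrange the modules of $G$ as intervals ordered in this way. Give $e$ the base $\cP(U\cup W)$. Give $e'$ and $e''$ fixed bases of shape $\sS$ containing the $j$-set $e'\cap e''$, which is possible as $\sS$ has rank $j$. Then a face of the module is new in at most one of its edges, and a base set of $e'$ or $e''$ is new in none.

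Put $\ell(x)=1$ and $\ell(y)=2$, and treat the products $u=u_1\cdot u_2$ occurring in $t_0,\dots,t_m$ in order of increasing length. Label a module for $u$ as follows. Its left vertices get $\ell(u_1)$ and its right vertices get $\ell(u_2)$. Every other face gets a label of its own, larger than all labels used before. Number first the faces new in no edge, then those new in $e'$ or $e''$, and then those new in $e$. Let $\ell(u)$ be the label of the main output. Use this same labeling on all modules of $G$ indexed by $u$.

Condition (S1) holds by the numbering. Condition (S2) holds because new sets with equal labels occupy the same place in identically labeled modules. Give the remaining vertices of the bonded sets the labels of their sets, and extend over the bonds by Observation~\ref{obs:bond}. No vertex with label $1$ or $2$ is new.

Now consider a dense sequence with $\delta_s(H)=\Omega(n^{k-s})$ and a linear partition. Let $\Lambda$ be the lattice in Lemma~\ref{lem:crit}, and let $\gamma_a$ be the image of $\bu_a-\bu_1$ in $\mathbb Z^r/\Lambda$. The constant map $1$ on $F$ is robust by Lemma~\ref{lem:embed}(a). A map on a disjoint union is robust exactly when its restrictions to the members are. So every robust map $\iota$ on a piece, extended by $1$ to the other pieces, is robust on $F$. This gives
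\begin{equation}\label{eq:sum}
\sum_{v}\gamma_{\iota(v)}=0,
\end{equation}
where the sum runs over the vertices of the piece. By Observation~\ref{obs:bond}, $K$ has an $\sS$-stratification whose classes are its parts. Sending one part to $a$ and the others to $1$, we obtain $2\gamma_a=0$ for every $a$.

Fix $a,b\in[r]$. Lemma~\ref{lem:embed}(a) gives a robust map $\iota$ on $G$ which is constant on classes. Write $\iota(u)$ for its value on the class with label $\ell(u)$. We may prescribe $\iota(x)=a$ and $\iota(y)=b$. The $i$th copy in $G$ is partitioned into the parts of its bonds, and $\iota$ is constant on each of them. The only parts of odd size are those indexed by $t_{i-1}$ and $t_i$. So \eqref{eq:sum} yields $\gamma_{\iota(t_{i-1})}=\gamma_{\iota(t_i)}$ for each $i$, and hence $\gamma_a=\gamma_b$. Thus $\Lambda$ is full, and $F\in\factor_k^{\sS,s}$ by Lemma~\ref{lem:crit}. This completes the proof of Theorem~\ref{thm:undec}. \qed

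\section{Concluding remarks}

By Theorems~\ref{thm:turan} and~\ref{thm:cover}, for fixed $k$, $\sS$ and $s$ both the condition $\pi_\sS(F)=0$ and membership in $\cover_k^{\sS,s}$ are in NP. The lattice condition introduced in \cite[Section 6]{DHSWZ} is decidable as well. In the range of Theorem~\ref{thm:undec}, therefore, these three conditions do not characterize $\factor_k^{\sS,s}$, and adding further decidable conditions cannot help.

Our results do not settle Problem~\ref{prob} for all parameters. For a covering family of rank $j$ they leave open the values $j<s\le j+3$ when $k\ge4$, apart from the codegree cases in Theorems~\ref{thm:factor} and~\ref{thm:undec}. Our modules need two different $(j+1)$-sets inside an $s$-set, so the case $s=j+1$ may behave differently from the others.

\begin{prob}
Is membership in $\factor_k^{\sU_j,j+1}$ decidable whenever $1\le j\le k-2$? Is membership in $\factor_k^{\sU_j,s}$ undecidable whenever $j\ge1$ and $j+2\le s\le k-1$?
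\end{prob}

Finally, the proof of Lemma~\ref{lem:embed} uses compactness and gives no bound on $\mu$ in terms of $p$, $\alpha$ and $F$. It would be interesting to know when a polynomial dependence on $p$ and $\alpha$ suffices.

\end{document}
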